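\documentclass[pra,12pt]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non-Planck equilibrium radiation in a plasma of arbitrary coupling and degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectrum of equilibrium radiation in a non-relativistic plasma is derived from the Hamiltonian of the charges and the quantized long-wave field, without perturbation theory or a model of the permittivity. Its deviation from the gapped non-Planck law is bounded on both sides by explicit static averages, at any coupling and degeneracy. For the electron gas the deviation is proved to vanish in the non-relativistic limit at every density and temperature. The free energy is also found with an explicit error. In a plasma that does not screen static magnetic fields it contains a term $VT\Omega_p^3/6\pi c^3$, which the quasiparticle theory lacks. The condition of adiabatic expansion is corrected accordingly and applied to the early Universe.

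PACS number(s): 42.50.Ar, 05.30.-d, 52.25.Os, 52.27.Gr
\end{abstract}

\maketitle

The cosmic microwave background follows the Planck law very closely [1], although it was formed inside a plasma and not in an empty cavity. Trigger [2] described radiation in a plasma as an ideal gas of Bose quasiparticles with frequencies $\omega_k=\sqrt{c^2k^2+\Omega_p^2}$, where $\Omega_p$ is the plasma frequency. The number of oscillations below the frequency $\omega$ and the spectral energy are then
\begin{equation}
{\cal N}_0(\omega)=\frac{V(\omega^2-\Omega_p^2)_+^{3/2}}{3\pi^2c^3},\qquad
dE_0=\frac{\hbar\omega\,d{\cal N}_0(\omega)}{\exp(\hbar\omega/T)-1}. \label{law}
\end{equation}
The free energy is $F_0\phi(a)$, where $a=\hbar\Omega_p/T$ and
\begin{equation}
F_0=-\frac{\pi^2VT^4}{45\hbar^3c^3},\qquad
\phi(a)=\frac{15}{\pi^4}\int_a^\infty\frac{(x^2-a^2)^{3/2}dx}{\exp x-1}. \label{phi}
\end{equation}
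These formulas differ strongly from Planck's only for $a\gtrsim1$. However, $a^2=4\pi(e^2n^{1/3}/T)(\hbar^2n^{2/3}/mT)$. In this region the coupling and degeneracy parameters cannot both be small, so the classical collision estimate used in [2] does not justify them.

Equation (\ref{law}) was later rederived and developed for transparent plasmas [3]. General expressions in terms of the transverse permittivity were obtained in [4] and evaluated with weak-coupling permittivities in [5]. The closest model-independent results use two frequency moments. Zahed [6] bounded the thermal magnetic power of a mode in this way, but his upper bound is the classical equipartition value, so the two sides do not meet in the quantum region. Brorsen [7] bounded ground-state field fluctuations in the dipole approximation. None of these works controls the error of Eq.~(\ref{law}) in a strongly interacting plasma.

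Below we calculate the exact spectral variance of each field mode and bound it by static averages, Eq.~(\ref{gamma}). This gives bounds that close on the non-Planck law, Eqs.~(\ref{count})--(\ref{mag}), and a proof of this law for the electron gas. We then obtain the free energy, Eq.~(\ref{free}). It shows that expression (\ref{phi}) belongs to a superconductor, and that in a normal plasma it must be changed at leading order.

Let us consider charges $e_j$ with masses $m_j$ in a periodic cube of volume $V=L^3$. Any net charge is compensated by a uniform background. The Hamiltonian is the usual one of non-relativistic electrodynamics without spin magnetic moments (see, e.g., [8]):
\begin{equation}
H=\sum_j\frac{\boldsymbol\pi_j^2}{2m_j}+U+\frac12\sum_\alpha(P_\alpha^2+c^2k^2Q_\alpha^2),\qquad
U=\frac12\sum_{i\ne j}e_ie_j\Phi({\bf x}_{ij}). \label{H}
\end{equation}
Here ${\bf x}_{ij}={\bf x}_i-{\bf x}_j$, $\boldsymbol\pi_j={\bf p}_j-e_j{\bf A}({\bf x}_j)/c$ and ${\bf A}=\sqrt{4\pi}\,c\sum Q_\alpha{\bf u}_\alpha$. The orthonormal modes ${\bf u}_\alpha$ are $\sqrt{2/V}\,{\bf e}\cos{\bf k}\cdot{\bf x}$ and the corresponding sines, with ${\bf e}\perp{\bf k}$ and $0<k\le\Lambda$. Their number is ${\cal N}_\Lambda$, and $\omega_\Lambda=c\Lambda$. The Coulomb potential is
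\begin{equation}
\Phi({\bf x})=\frac{4\pi}V\sum_{{\bf q}\ne0}\frac{\exp(i{\bf q}\cdot{\bf x}-r_0^2q^2)}{q^2}
=4\pi\int_{r_0^2}^\infty\Big[G_t({\bf x})-\frac1V\Big]dt, \label{Phi}
\end{equation}
where $G_t$ is the periodic sum of the Gaussians $G^0_t=(4\pi t)^{-3/2}\exp(-x^2/4t)$. The smoothing length $r_0>0$ is arbitrarily small. Thus $H$ is a Schr\"odinger operator with smooth coefficients and a confining potential, and all thermal averages below exist. The statistics of the particles is arbitrary. We put $w_j=e_j^2/m_j$, $w=\max w_j$ and $\Omega_p^2=4\pi\sum w_j/V$.

Let ${\cal E}_n$ be the levels of $H$ and $p_n$ their Gibbs probabilities. We use the Duhamel product [9]
\begin{equation}
(X,Y)=\sum_{m,n}X^*_{mn}Y_{mn}\frac{p_n-p_m}{{\cal E}_m-{\cal E}_n},\qquad
(\dot X,\dot X)=\frac{\langle[X,[H,X]]\rangle}{\hbar^2}. \label{duh}
\end{equation}
The fraction means $p_n/T$ for equal levels, and $X$ is Hermitian. Let $d\sigma_\alpha(\omega)$ be the positive measure that distributes $(P_\alpha,P_\alpha)$ over the frequencies $\omega=|{\cal E}_m-{\cal E}_n|/\hbar$. Term by term we have
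\[
\langle P_\alpha^2\rangle=\int\Big[\frac{\hbar\omega}2+\Theta(\omega^2)\Big]d\sigma_\alpha,\qquad
\Theta(\omega^2)=\frac{\hbar\omega}{\exp(\hbar\omega/T)-1}.
\]
The transverse electric field satisfies $\int{\bf E}^2d^3x/4\pi=\sum P_\alpha^2$. The exact thermal spectrum of this quantity is therefore
\begin{equation}
dE=\Theta(\omega^2)\,d{\cal N}(\omega),\qquad
{\cal N}(\omega)=\sum_\alpha\sigma_\alpha([0,\omega]). \label{def}
\end{equation}
For the permittivity $1-\Omega_p^2/\omega^2$ the mean of ${\bf E}^2/4\pi$ is the full wave energy density. Hence (\ref{def}) is the quantity calculated in [2], defined without the assumption of transparency.

The equations of motion are $\dot Q_\alpha=P_\alpha$ and $\dot P_\alpha=-c^2k^2Q_\alpha+J$, where
\[
J=\sum_j\boldsymbol\xi_j\cdot\boldsymbol\pi_j,\qquad
\boldsymbol\xi_j=g_j{\bf u}_\alpha({\bf x}_j),\qquad g_j=\sqrt{4\pi}\,e_j/m_j .
\]
We apply Eq.~(\ref{duh}) to $Q_\alpha$, $P_\alpha$ and $J$. Translation invariance gives $\langle u_\alpha^2({\bf x}_j)\rangle=1/V$, so that
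\[
\int d\sigma_\alpha=1,\qquad \int\omega^2d\sigma_\alpha=\omega_k^2,\qquad
\int(\omega^2-c^2k^2)^2d\sigma_\alpha=(\dot J,\dot J).
\]
Thus $\omega_k^2$ is always the mean value of $\omega^2$. Its variance is
\begin{equation}
M_\alpha=\int(\omega^2-\omega_k^2)^2d\sigma_\alpha=\langle\delta^2H\rangle-\Omega_p^4,
\qquad \delta X\equiv\frac i\hbar[J,X]. \label{var}
\end{equation}

Let us calculate it. Since ${\bf e}\perp{\bf k}$, we have $({\bf e}\cdot\nabla)\boldsymbol\xi=0$. The canonical commutators give $\delta Q_\beta=0$, $\delta{\bf x}_j=\boldsymbol\xi_j$, $\delta^2{\bf x}_j=0$ and
\begin{align*}
\delta\boldsymbol\pi_j&=-\nabla({\bf e}\cdot\boldsymbol\xi_j)\,({\bf e}\cdot\boldsymbol\pi_j)+\frac{e_j}c\boldsymbol\xi_j\times{\bf B},
&\delta^2\boldsymbol\pi_j&=\frac{e_j}c\boldsymbol\xi_j\times(\boldsymbol\xi_j\cdot\nabla){\bf B},\\
\delta P_\beta&=\sqrt{4\pi}\sum_je_j\boldsymbol\xi_j\cdot{\bf u}_\beta,
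&\delta^2P_\beta&=\sqrt{4\pi}\sum_je_j\boldsymbol\xi_j\cdot(\boldsymbol\xi_j\cdot\nabla){\bf u}_\beta .
\end{align*}
The fields are taken at ${\bf x}_j$, and we used ${\bf e}\cdot\delta\boldsymbol\pi_j=0$. Two symmetries simplify the averages. By invariance under joint translations of particles and field, a translation-invariant operator multiplied by $\exp[\pm i{\bf k}\cdot({\bf x}_i+{\bf x}_j)]$ has zero mean, also for $i=j$. By invariance under rotations of the cube, a term that is quadratic in ${\bf e}$ and does not contain the direction of ${\bf k}$ may be averaged over all directions of ${\bf e}$.

The kinetic energy contributes $\sum_j[(\delta\boldsymbol\pi_j)^2+\boldsymbol\pi_j\cdot\delta^2\boldsymbol\pi_j]/m_j$ to $\delta^2H$, with symmetrized products. The cross term in $(\delta\boldsymbol\pi_j)^2$ contains $\sin2{\bf k}\cdot{\bf x}_j$ and drops out. Put ${\bf v}_j=\boldsymbol\pi_j/m_j$, ${\bf b}_j=e_j{\bf B}({\bf x}_j)/m_jc$ and ${\bf b}'_j=e_j\,{\rm curl}\,{\bf B}({\bf x}_j)/m_jc$. Let a bar denote the thermal average, further averaged over particles with the weights $w_j$. Using $2{\bf v}\cdot{\bf b}'\le\Lambda^2v^2+b'^2/\Lambda^2$, we find
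\begin{equation}
M^K=\frac{\Omega_p^2}3\,\overline{k^2v^2+2b^2+{\bf v}\cdot{\bf b}'}
\le\Omega_p^2\Big(\frac{\Lambda^2\overline{v^2}}2+\Omega_B^2\Big),\qquad
\Omega_B^2\equiv\frac23\overline{b^2}+\frac{\overline{b'^2}}{6\Lambda^2}. \label{MK}
\end{equation}
Here $\Omega_B$ is a mean cyclotron frequency in the fluctuating field.

The Coulomb energy contributes $\frac12\sum_{i\ne j}e_ie_j(\boldsymbol\xi_i-\boldsymbol\xi_j)^2({\bf e}\cdot\nabla)^2\Phi({\bf x}_{ij})$. Under the average, $V(\boldsymbol\xi_i-\boldsymbol\xi_j)^2$ becomes $(g_i-g_j)^2+2g_ig_j(1-\cos{\bf k}\cdot{\bf x}_{ij})$. In the first part we may replace $({\bf e}\cdot\nabla)^2\Phi$ by $\Delta\Phi/3=-(4\pi/3)(G_{r_0^2}-1/V)$. The two parts are
\begin{align}
M^{0}&=-\frac{(4\pi)^2}3\sum_{r<s}n_rn_se_re_s\Big(\frac{e_r}{m_r}-\frac{e_s}{m_s}\Big)^2h_{rs}, \label{M0}\\
M^C&=\frac{4\pi}V\sum_{i\ne j}w_iw_j\big\langle(1-\cos{\bf k}\cdot{\bf x}_{ij})({\bf e}\cdot\nabla)^2\Phi({\bf x}_{ij})\big\rangle. \label{MC}
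\end{align}
The indices $r,s$ label species of densities $n_r,n_s$, and $h_{rs}=V\langle G_{r_0^2}({\bf x}_{ij})\rangle-1$ is their pair correlation function at contact. For the electron gas $M^0=0$. For a neutral electron-ion plasma $M^0=\Omega_p^4h_{ei}/3$.

The field energy contributes $\sum_\beta[(\delta P_\beta)^2+P_\beta\delta^2P_\beta]$. The mean of the second term is proportional to ${\rm div}\,{\bf E}=0$. We evaluate the first by Parseval's formula. Let $\rho_{\bf q}=\sum w_j\exp(i{\bf q}\cdot{\bf x}_j)$, and let $f({\bf p})=1-({\bf e}\cdot{\bf p})^2/p^2$ for $0<p\le\Lambda$, with $f=0$ otherwise. The result is $\Omega_p^4+M^f$, where $\Omega_p^4$ comes from ${\bf q}=0$ and
\[
M^f=\frac{(4\pi)^2}{V^2}\sum_{{\bf q}\ne0}f({\bf q}+{\bf k})\langle|\rho_{\bf q}|^2\rangle .
\]
We arrive at the exact relation
\begin{equation}
M_\alpha=M^0+M^K+M^C+M^f. \label{sum}
\end{equation}
Without $M^f$ and the magnetic terms, it reduces to the known third-moment sum rule for Coulomb systems [10]. The contact term $M^0$ is of Hopfield's type [11].

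The terms $M^C$ and $M^f$ still involve unknown correlations at all distances. We now bound them by a Coulomb energy. The method combines Onsager's smearing argument [12] with the idea, known for classical Coulomb gases [13], that the energy controls its own variation under a displacement. For $t\ge r_0^2$ define the non-negative functions
\[
X(t)=4\pi\sum_{i\ne j}w_iw_j\int_{r_0^2}^tG_{t'}({\bf x}_{ij})dt',\qquad
Y(t)=\frac{4\pi}V\sum_{{\bf q}\ne0}\frac{\exp(-tq^2)}{q^2}|\rho_{\bf q}|^2 .
\]
We need the inequality $G_t(0)\le1/V+(4\pi t)^{-3/2}$. To check it, put $\vartheta(y)=\sum_{l\in\mathbb Z}\exp(-\pi l^2y)$. Then $G_t(0)=(4\pi t)^{-3/2}\vartheta^3(L^2/4\pi t)=V^{-1}\vartheta^3(4\pi t/L^2)$, while $\vartheta^3(y)\le1+7\exp(-\pi y)\le1+y^{-3/2}$ for $y\ge1$. Splitting the integral (\ref{Phi}) at $t$ and adding the terms $i=j$ to its upper part, we obtain for every configuration
\begin{equation}
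X(t)+Y(t)\le\sum_{i\ne j}w_iw_j\Phi({\bf x}_{ij})+\Big(\Omega_p^2t+\frac w{\sqrt{\pi t}}\Big)\sum_jw_j . \label{ons}
\end{equation}

Choose any $\kappa$ with $\Lambda\le\kappa\le1/(3r_0)$, and split $\Phi$ in Eq.~(\ref{MC}) at $\tau=\kappa^{-2}$. We shall use twice the inequalities
\begin{equation}
4({\bf k}\cdot{\bf x})^2({\bf e}\cdot{\bf x})^2\le k^2x^4,\qquad y^2\exp(-y)\le2.17\exp(-y/2)\quad(y\ge0). \label{elem}
\end{equation}
With $y=x^2/4t$ they give
\[
(1-\cos{\bf k}\cdot{\bf x})({\bf e}\cdot\nabla)^2G^0_t\le\frac{({\bf k}\cdot{\bf x})^2({\bf e}\cdot{\bf x})^2}{8t^2}G^0_t\le\frac{k^2y^2}2G^0_t\le4k^2G^0_{2t}.
\]
After summation over periodic images, the part of $M^C$ with $t<\tau$ is therefore at most $(4\pi/V)\,2\Lambda^2\langle X(2\tau)\rangle$.

In the other part we may include $i=j$, because $1-\cos0=0$. Its sum with $M^f$ equals $(4\pi/V)^2\sum_{{\bf q}\ne0}K({\bf q})\langle|\rho_{\bf q}|^2\rangle$, where
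\[
K({\bf q})=\frac12\sum_\pm\big[f({\bf q}\pm{\bf k})+({\bf e}\cdot{\bf q})^2\ell({\bf q}\pm{\bf k})\big]-({\bf e}\cdot{\bf q})^2\ell({\bf q}).
\]
Here $\ell({\bf p})=\int_\tau^\infty\exp(-tp^2)dt\le p^{-2}$, and $\ell(0)$ is set to zero. Since ${\bf e}\cdot{\bf q}={\bf e}\cdot({\bf q}\pm{\bf k})$, we have $K\le1$. For $q\le2\Lambda$ this implies
\begin{equation}
K({\bf q})\le9\Lambda^2q^{-2}\exp(-\tau q^2/8). \label{K}
\end{equation}
For $q>2\Lambda$ the terms with $f$ vanish, and every point ${\bf p}$ between ${\bf q}-{\bf k}$ and ${\bf q}+{\bf k}$ has $p\ge q/2$. At such a point, by (\ref{elem}),
\[
({\bf e}\cdot{\bf p})^2({\bf k}\cdot\nabla)^2\exp(-tp^2)\le k^2t^2p^4\exp(-tp^2)\le2.17k^2\exp(-tq^2/8).
\]
Taylor's formula and integration over $t$ give (\ref{K}) again. Consequently
\[
M^C+M^f\le\frac{4\pi\Lambda^2}V\,\langle2X(2\tau)+9Y(\tau/8)\rangle .
\]
We apply (\ref{ons}) to each term and add Eqs.~(\ref{MK}) and (\ref{M0}). For every mode the result is
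\begin{equation}
M_\alpha\le M\equiv\Omega_p^2\gamma^2,\qquad
\gamma^2=\frac{M^0}{\Omega_p^2}+\Omega_B^2+\Lambda^2v_*^2, \label{gamma}
\end{equation}
where
\[
v_*^2=\frac{\overline{v^2}}2+22u_C+\frac{6\Omega_p^2}{\kappa^2}+16w\kappa,\qquad
u_C=\frac{\sum_{i\ne j}w_iw_j\langle\Phi({\bf x}_{ij})\rangle}{2\sum_jw_j}.
\]
For a gas of $N$ electrons $u_C=\langle U\rangle/Nm$, and the choice $\kappa=2n^{1/3}+\Lambda$ gives
\begin{equation}
mv_*^2\le\frac{m\overline{v^2}}2+22\frac{\langle U\rangle}N+51e^2n^{1/3}+16e^2\Lambda. \label{vstar}
\end{equation}
No collision frequency appears. Collisions between like particles conserve the current, and they enter $\gamma$ only through $\Lambda v_*=\omega_\Lambda v_*/c$.

Let us now turn to the spectral distribution. From here on ${\cal N}_0(\omega)$ is the number of modes with $\omega_k\le\omega$, and $E_0=\sum_\alpha\Theta(\omega_k^2)$. In a large volume $\sum_\alpha$ becomes $(V/\pi^2)\int k^2dk$, and these are the expressions (\ref{law}) below the cutoff. An arrow after an upper bound means this replacement, with the integral extended to infinity.

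Cantelli's inequality states that a variable of variance at most $M$ deviates from its mean by at least $d\ge0$ in a given direction with probability at most $M/(M+d^2)$. We apply it to the upper tail of $\sigma_\alpha$ if $\omega_k\le\omega$, and to the lower tail otherwise. At every frequency we find
\begin{equation}
|{\cal N}(\omega)-{\cal N}_0(\omega)|\le\sum_\alpha\frac M{M+(\omega^2-\omega_k^2)^2}
\;\to\;\frac{V\Omega_p\gamma}{2\pi c^3}\,{\rm Re}\sqrt{\omega^2-\Omega_p^2+i\Omega_p\gamma}. \label{count}
\end{equation}
The integral follows from $\int_0^\infty x^2\,{\rm Im}(x^2-z)^{-1}dx=(\pi/2){\rm Re}\sqrt z$ for ${\rm Im}\,z>0$. Inside the gap the right side is at most $V\Omega_p^2\gamma^2/(4\pi c^3\sqrt{\Omega_p^2-\omega^2})$. This limits the filling of the gap by all damping mechanisms together.

For the total energy $E$ the error is of second order in $\gamma$. We first show that $\Theta'\le0$, $\Theta''\ge0$ and $\Theta'''\le0$. Expansion in powers of $\exp(-\sqrt y)$ and integration by parts give
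\[
\frac{\sqrt y}{\exp\sqrt y-1}=\int_0^\infty\exp(-ty)\,\zeta'(t)\,dt,\qquad
\zeta(t)=\frac1{\sqrt{\pi t}}\sum_{l\ge1}\exp\Big(-\frac{l^2}{4t}\Big).
\]
For $t\le1/2$ every term of $\zeta$ increases. For $t\ge1/2$ Poisson summation gives $\zeta'=(16\pi t^3)^{-1/2}-8\pi^2\sum_{l\ge1}l^2\exp(-4\pi^2l^2t)>0$. Hence $\zeta'\ge0$, which proves the stated signs.

Put $s=\omega^2$ and $s_0=\omega_k^2$. In the Taylor formula
\[
\Theta(s)-\Theta(s_0)-\Theta'(s_0)(s-s_0)=(s-s_0)^2\int_0^1(1-x)\,\Theta''(s_0+x(s-s_0))\,dx
\]
the integral is non-negative and is largest at $s=0$. There it is at most $[T-\Theta(s_0)]/s_0^2$, and $T-\Theta(s_0)\le\min(T,\hbar\omega_k/2)$. Averaging with $\sigma_\alpha$ removes the linear term. Therefore
\begin{equation}
0\le E-E_0\le\sum_\alpha\frac M{\omega_k^4}\min\Big(T,\frac{\hbar\omega_k}2\Big). \label{energy}
\end{equation}
In a large volume we may replace the minimum by $T$, or else use $c^3k^2dk\le\omega_k^2d\omega_k$. This gives respectively
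\begin{equation}
E-E_0\le\frac{VT\Omega_p\gamma^2}{4\pi c^3},\qquad
E-E_0\le\frac{V\hbar\Omega_p^2\gamma^2}{2\pi^2c^3}\Big(1+\ln\frac2a\Big)\quad(a\le2). \label{energy2}
\end{equation}

The magnetic field requires one more static quantity, $\mu_\alpha=c^2k^2(Q_\alpha,Q_\alpha)$. This is the isothermal response to an external current divided by its vacuum value, that is, the magnetic permeability at wave vector ${\bf k}$. It is distributed over $\omega>0$ as $c^2k^2d\sigma_\alpha/\omega^2$, and any remainder lies at $\omega=0$. The thermal part of $c^2k^2\langle Q_\alpha^2\rangle$ is thus $W_\alpha=\mu_\alpha T-c^2k^2\int\psi\,d\sigma_\alpha$, where
\[
\psi(s)=\frac{T-\Theta(s)}s=\frac\hbar{2\omega}-T\sum_{l\ne0}\frac1{s+\nu_l^2},\qquad \nu_l=\frac{2\pi lT}\hbar .
\]
The function $\psi(s)=-\int_0^1\Theta'(xs)dx$ is convex, and so is the last sum. The Taylor remainder of $\psi$ at $s_0$ therefore lies between zero and that of $\hbar/2\omega$. The latter is
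\[
\frac{\hbar(\omega-\omega_k)^2(\omega+2\omega_k)}{4\omega\omega_k^3}\le\frac{\hbar(s-s_0)^2}{2\omega s_0^2}.
\]
Since $\int(s-s_0)^2s^{-1}d\sigma_\alpha\le s_0^2\mu_\alpha/c^2k^2$, the Schwarz inequality gives
\begin{equation}
0\le\frac{c^2k^2}{\omega_k^2}\Theta(\omega_k^2)+T\Big(\mu_\alpha-\frac{c^2k^2}{\omega_k^2}\Big)-W_\alpha
\le\frac{\hbar ck\,\Omega_p\gamma\sqrt{\mu_\alpha}}{2\omega_k^2}. \label{mag}
\end{equation}
In this notation the result of [6] is $\mu_\alpha\Theta(c^2k^2/\mu_\alpha)\le W_\alpha\le\mu_\alpha T$. The interval (\ref{mag}), by contrast, shrinks to a point as $\gamma\to0$. For $\mu_\alpha=1$ this point is the cold-plasma value, including the low-frequency magnetic noise of Cable and Tajima [14].

Equations (\ref{gamma})--(\ref{mag}) hold for any composition, coupling and statistics. For the electron gas we can also prove that $\gamma$ is small. Fix $n$, $T$ and $\omega_\Lambda$, and let $c$ be large. Below, $C$ denotes constants independent of $c$, $V$ and $r_0$. The Gibbs variational principle at temperature $2T$ gives $\langle H\rangle\le2F(T)-F(2T)$, where $F$ is the total free energy.

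To bound $F(T)$, take as a trial state the filled Fermi sea times thermal oscillators of frequencies $\omega_k$. For Boltzmann statistics, use the equal mixture of the $N!$ labelings of the same orbitals. The Coulomb energy of this state is not positive, so
\[
F(T)\le CN+T\sum_\alpha\ln\Big(2\sinh\frac{\hbar\omega_k}{2T}\Big)
\le CN+\sum_\alpha\Big(\frac{\hbar\omega_k}2+T\ln\frac{\hbar\omega_k}T\Big).
\]
To bound $F(2T)$, note that (\ref{ons}) with $t=n^{-2/3}$ gives $U\ge-CN$. We separate $\sum P_\alpha^2/2$ by the Golden--Thompson inequality ${\rm Tr}\exp(A_1+A_2)\le{\rm Tr}\exp A_1\exp A_2$. At fixed $Q$ the remaining electron trace is at most $z_1^N/N!$. By the diamagnetic inequality [15], the one-particle sum $z_1$ does not exceed its value at ${\bf A}=0$, which is at most $CN$. Hence $F(2T)\ge-CN+2T\sum_\alpha\ln(\hbar ck/2T)$, and
\[
\langle H\rangle\le CN+\sum_\alpha\Big(\hbar\omega_k+2T\ln\frac{2\omega_k}{ck}\Big)\le CN .
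\]
In the last step we used ${\cal N}_\Lambda\le CV\Lambda^3$ and $\sum_\alpha k^{-2}\le CV\Lambda$. Thus the kinetic, Coulomb and field energies per electron are bounded. By (\ref{vstar}), so is $v_*$.

It remains to estimate $\Omega_B$. The Schwarz inequality shows that $B^2({\bf x})$ and $({\rm curl}\,{\bf B})^2/\Lambda^2$ are at most $(4\pi{\cal N}_\Lambda/V)\sum c^2k^2Q_\alpha^2$. Hence $\Omega_B^2\le C{\cal N}_\Lambda/c^2$.

For Boltzmann statistics the dependence on the volume can be removed. In the Feynman--Kac--It\^o representation [8, 15] the particle paths have positive weights. For given paths the field is the free Gaussian one, multiplied by $\exp(iI)$ with $I$ real and linear in the field. For any other real linear functional $B_1$ the Gaussian mean is
\[
\langle B_1^2\exp(iI)\rangle_0=\big(\langle B_1^2\rangle_0-\langle B_1I\rangle_0^2\big)\exp(-\langle I^2\rangle_0/2).
\]
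The mean squares of ${\bf B}$ and ${\rm curl}\,{\bf B}$ at a particle therefore do not exceed their free values, and $\Omega_B^2\le C/c^5$. Altogether,
\begin{equation}
\gamma^2\le C/c^2\quad\mbox{(Boltzmann)},\qquad \gamma^2\le C{\cal N}_\Lambda/c^2\quad\mbox{(Fermi)}. \label{small}
\end{equation}
Let $c\to\infty$ and $L/c\to\infty$. For Fermi statistics let also ${\cal N}_\Lambda/c^2\to0$, that is, $L=o(c^{5/3})$. The bounds (\ref{count}) and (\ref{energy}) increase with $M$, so we may pass to the integrals at a fixed small $M$ and then let $M\to0$. We conclude that {\it for the electron gas of any density and temperature, $c^3[{\cal N}(\omega)-{\cal N}_0(\omega)]/V$ and $c^3(E-E_0)/V$ tend to zero}. The law (\ref{law}) is thus exact in this limit, whether the electrons form a gas, a strongly coupled liquid or a Wigner crystal.

Let us now calculate the free energy, again for arbitrary composition. Replace ${\bf A}$ by $\lambda{\bf A}$ in $\boldsymbol\pi_j$, with $0\le\lambda\le1$, and leave $U$ unchanged. The mean of $\omega^2$ becomes $s_\lambda=c^2k^2+\lambda^2\Omega_p^2$. In Eq.~(\ref{sum}) the non-negative term $M^f$ acquires a factor $\lambda^4$. The other terms acquire $\lambda^2$, with ${\bf B}$ replaced by $\lambda{\bf B}$. The variance is therefore at most $\lambda^2M$, where $M$ now denotes the supremum over $\lambda$ of the expression in (\ref{gamma}). The estimates (\ref{small}) hold uniformly in $\lambda$.

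Stationarity of $\langle Q_\alpha P_\alpha\rangle$ gives $\lambda\,\partial F/\partial\lambda=\sum_\alpha\langle P_\alpha^2-c^2k^2Q_\alpha^2\rangle$. With $D_l=\int d\sigma_\alpha/(s+\nu_l^2)$, the partial fractions of $\coth$ give
\[
\langle P_\alpha^2\rangle=T+T\sum_{l\ne0}(1-\nu_l^2D_l),\qquad
c^2k^2\langle Q_\alpha^2\rangle=T\mu_\alpha+c^2k^2T\sum_{l\ne0}D_l .
\]
For $l\ne0$ we have
\[
0\le D_l-\frac1{s_\lambda+\nu_l^2}=\frac1{(s_\lambda+\nu_l^2)^2}\int\frac{(s-s_\lambda)^2}{s+\nu_l^2}d\sigma_\alpha
\le\frac{\lambda^2M}{\nu_l^2(s_\lambda+\nu_l^2)^2}.
\]
Since $T\sum_{l\ne0}\nu_l^{-2}=\hbar^2/12T$, it follows that
\[
\lambda\frac{\partial F}{\partial\lambda}=\sum_\alpha\Big[T(1-\mu_\alpha)+T\sum_{l\ne0}\frac{\lambda^2\Omega_p^2}{s_\lambda+\nu_l^2}-r_\alpha\Big],\qquad
0\le r_\alpha\le\frac{\lambda^2\hbar^2M}{12Tc^2k^2}.
\]
At $\lambda=0$ the system consists of free photons and the Coulomb plasma, whose exact free energy we call $F_C$. Integrating over $\lambda$ and using the product formula for $\sinh$, we obtain
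\begin{equation}
F=F_C+\sum_\alpha\Big\{\frac{\hbar\omega_k}2+T\ln\Big[1-\exp\Big(-\frac{\hbar\omega_k}T\Big)\Big]-T\ln\frac{\omega_k}{ck}\Big\}+F_\mu-R, \label{free}
\end{equation}
where
\[
F_\mu=T\sum_\alpha\int_0^1[1-\mu_\alpha(\lambda)]\frac{d\lambda}\lambda,\qquad
0\le R\le\frac{\hbar^2M}{24T}\sum_\alpha\frac1{c^2k^2}.
\]
In a large volume the last bound is $V\hbar^2\Omega_p^2\gamma^2\omega_\Lambda/(24\pi^2c^3T)$. For the electron gas $c^3R/V\to0$ in the limit considered above.

The first term in the braces does not depend on $T$. The second gives $F_0\phi(a)$ up to terms exponentially small in $\hbar\omega_\Lambda/T$. The third is absent from the quasiparticle theory. It is cancelled by $F_\mu$ for the London permeability $\mu_\alpha=c^2k^2/s_\lambda$, so expression (\ref{phi}) describes a medium with the full Meissner effect.

In a normal plasma, on the contrary, $\mu_\alpha$ is close to one. If $|1-\mu_\alpha(\lambda)|\le\eta\lambda^2$, then $|F_\mu|\le\eta{\cal N}_\Lambda T/2$. For orientation, Landau diamagnetism of the ideal degenerate gas gives $\eta\approx e^2k_F/3\pi mc^2$. The third term then survives. We evaluate it with $\int_0^yx^2\ln(1+x^{-2})dx=y-\pi/3+O(1/y)$. For $\omega_\Lambda\gg\Omega_p$ and $\hbar\omega_\Lambda\gg T$ the result is
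\begin{equation}
F\simeq F_C+\sum_\alpha\frac{\hbar\omega_k}2-\frac{VT\Omega_p^2\omega_\Lambda}{2\pi^2c^3}
+F_0\Big[\phi(a)-\frac{15a^3}{2\pi^3}\Big]+F_\mu-R. \label{free2}
\end{equation}
The new term in the bracket equals $VT\Omega_p^3/6\pi c^3$ and does not depend on the cutoff. At small $a$ it removes the cubic term of $\phi=1-15a^2/4\pi^2+15a^3/2\pi^3+\dots$. This agrees with the known absence of a transverse contribution of order $e^3$ in thermal perturbation theory [16]. Equation (\ref{free}) establishes the term at any Coulomb coupling and any $a$. Since $\phi\le1$, it exceeds the whole quasiparticle free energy for $a\ge1.7$.

The product $V\Omega_p^2$ is fixed by the particle numbers, so the third term of (\ref{free2}) only shifts the entropy by a constant. When $F_\mu$ and $R$ are negligible, the condition of adiabatic expansion is therefore
\begin{equation}
S_C+\frac{4\pi^2VT^3}{45\hbar^3c^3}\Big[\phi(a)-\frac a4\phi'(a)-\frac{15a^3}{8\pi^3}\Big]={\rm const}, \label{adiabat}
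\end{equation}
where $S_C=-\partial F_C/\partial T$. We have not bounded the derivatives of the error terms. What is controlled is their contribution to the entropy averaged over an interval $(T_1,T_2)$, which is at most $2\max|F_\mu-R|/(T_2-T_1)$.

Let us apply these results to the early Universe. The Planck entropy in front of the bracket in (\ref{adiabat}), taken per electron, equals
\[
\frac{16\pi^3}{45}\,\frac{e^2}{\hbar c}\,\frac T{a^2mc^2}\approx0.08\,\frac T{a^2mc^2}.
\]
For $a\ge1$ and $T\ll mc^2$ this is far below one. The term $S_C$ then cannot be dropped, and the radiation has no adiabat of its own of the kind used in [2]. In the actual Universe this entropy is about $7\times10^9$, so that $a<10^{-6}$ for $T\le10$ keV. The smallness of $a$ is known both for this epoch [3] and for the earlier pair plasma [17]. Equation (\ref{energy2}) adds a bound on all the effects that the transparent model omits. In units of the Planck energy $E_P$,
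\[
0\le\frac{E-E_0}{E_P}\le\frac{15a^2}{2\pi^4}\Big(\frac{\hbar\gamma}T\Big)^2\Big(1+\ln\frac2a\Big).
\]
This includes collisions, Landau damping and bound states. At $a=10^{-6}$ it is below $2\times10^{-6}$ even if $\hbar\gamma$ is as large as $10^3T$.

Finally, we state the limits of these results. They concern the Hamiltonian (\ref{H}) and do not cover the relativistic epoch. The inequalities hold for any cutoff, but they resolve the plasma effect only if $\gamma\ll\max(\Omega_p,T/\hbar)$. The cutoff frequency may thus exceed the plasma and thermal frequencies by a factor small compared with $c/v_*$. Three static quantities remain inputs: the contact correlation between different species, the permeability in Eqs.~(\ref{mag}) and (\ref{free}), and $\Omega_B$ for fermions in volumes larger than those covered by (\ref{small}). They describe the formation of atoms, superconductivity and magnetization, each of which does change the radiation spectrum or its free energy.

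\end{document}
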